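\documentclass[preprint,amsmath,amssymb,aps,prb]{revtex4-1}
\begin{document}

\title{Coulomb Gap near the Metal-Insulator Transition:
Two-Sided Bounds and the Limits of the Scaling Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling ansatz for the metal-insulator transition (MIT) assumes a repulsion $r^{-\eta}$, $1<\eta<3$, at distances below the correlation length $\xi$. From stability against one-electron hops it infers a single-particle density of states (DOS) proportional to $\varepsilon^{3/\eta-1}$. We test this inference in a classical lattice model with random offset charges, keeping every many-electron stability criterion. A determinant inequality bounds the DOS of the true ground state from below. For $2<\eta<3$ the critical DOS lies between two explicit powers of energy. Their exponents agree to first order in $3-\eta$, so the ansatz is exact to that order. For $\eta<2$ the ansatz fails. The critical DOS vanishes faster than any power, and the Fermi-level DOS of the metal obeys $-\ln N(0)\sim\xi^{2-\eta}$, with matching upper and lower bounds.
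\end{abstract}

\maketitle

\section{Introduction}

For fifty years the shape of the Coulomb gap has been deduced from the stability of the ground state against the transfer of one electron, following Efros and Shklovskii~\cite{ES} (ES). Lee, Massey, Nguyen, and Shklovskii~\cite{Lee} carried this argument into the critical region of the MIT. With McMillan's scale-dependent dielectric constant~\cite{MM} the repulsion is $r^{-\eta}$ at $r\ll\xi$, and they obtained
\begin{equation}
N(\varepsilon)\sim\varepsilon^{3/\eta-1}\quad(\varepsilon\gg\xi^{-\eta}),
\qquad N(0)\sim\xi^{\eta-3}\quad(\text{metal}).
\label{ansatz}
\end{equation}
The first law is common to the metal and the insulator, and with $\eta\approx2$ it fits their tunneling spectra of Si:B. Hartree-Fock numerics~\cite{Amini} and a field-theoretic analysis~\cite{BGM} later supported the scaling picture, which remains the accepted description.~\cite{Review}

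A stability criterion, however, can only limit the DOS from above. To obtain Eq.~(\ref{ansatz}) one must also assume that the limit is reached. The arguments for this rest on marginal stability,~\cite{MW} replica mean-field theory,~\cite{MP} or a summation of leading logarithms.~\cite{JK} There is a known danger. An added electron polarizes compact electron-hole pairs, and for $1/r$ repulsion this polaron effect is predicted to make the gap exponential.~\cite{Efros76,BSE,ESS} A lower bound has to control all rearrangements of any number of electrons at once, and we know of none in the literature.

Here we prove such a bound. It shows that the critical gap is soft for $\eta>2$, and it supplies an explicit exponent. We also prove upper bounds, which are rigorous forms of the ES and polaron arguments. Together they identify $\eta=2$ as the boundary between a power-law gap and a stretched-exponential one.

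Section II defines the model and states the results. Section III derives the determinant inequality, Section IV evaluates it, and Section V gives the upper bounds. Section VI returns to the tunneling data and to the applicability of the model.

\section{Model and Bounds on the Coulomb Gap}

Lengths are measured in units of the dopant spacing $a$, and energies in units of $e^2/\kappa_0a$, where $\kappa_0$ is the dielectric constant of the host. We put $s=3-\eta$. The interaction is
\begin{equation}
u(r)=\frac1{\Gamma(\eta-1)}\int_0^\infty \mu^{\eta-2}\,\frac{e^{-\bar\mu r}}{r}\,d\mu .
\label{u}
\end{equation}
For $\mu>1/\xi$ we take $\bar\mu=\mu$. For $\mu<1/\xi$ we take $\bar\mu=0$ in the insulator and $\bar\mu=1/\xi$ in the metal. Then $u\simeq r^{-\eta}$ at $r\ll\xi$, with equality at the transition ($\xi=\infty$). At $r\gg\xi$ one has $u\sim\xi^{1-\eta}/r$ in the insulator and $u\sim\xi^{1-\eta}e^{-r/\xi}/r$ in the metal. These are the three forms assumed in Ref.~\onlinecite{Lee}.

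Electrons occupy a finite set $\Lambda$ of sites of the cubic lattice, with energy
\begin{equation}
H=\tfrac12\sum_{i,j\in\Lambda}U_{ij}(n_i-Q_i)(n_j-Q_j).
\label{H}
\end{equation}
The $n_i$ are integers, and the offset charges $Q_i$ are independent and uniform in $(0,1)$. This type of disorder is familiar from granular arrays.~\cite{ZS} For $i\ne j$ we take $U_{ij}=u(|i-j|)+h(i-j)$. Point charges have $h=0$, but we allow any even lattice correction $h(j)=O(|j|^{-\eta-2})$ that keeps the nearest-neighbor repulsion above a positive constant.

The diagonal element $U_{ii}=U_0$ is the width of the bare band. It is any fixed number above a threshold that depends only on $\eta$ and on the bounds for $h$. Below, $K$, $c$ and $C$ are positive constants independent of $\varepsilon$, $\Lambda$ and $\xi\ge1$. The constants $K$ are also independent of $U_0$.

Let $N_i(\varepsilon)$ be the probability density of the energy needed to add an electron at site $i$ of the ground state, with the other occupations fixed. Removal energies have the same distribution. Let $N$ be the average of $N_i$ over sites. In the following statements $C\xi^{-\eta}\le\varepsilon\le c$, and $N(0)$ refers to the metal. The lower bounds hold for every site of every sample. The upper bounds hold for the upper limit of $N$ as $\Lambda$ runs through growing cubes.

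{\it (A) For $2<\eta<3$, at the transition and on both sides of it,}
\begin{gather}
c\,\varepsilon^{\theta/\eta}\le N(\varepsilon)\le C\varepsilon^{3/\eta-1}\ln^{3/\eta}(1/\varepsilon),
\label{A1}\\
c\,\xi^{-\theta}\le N(0)\le C\xi^{\eta-3},
\label{A2}
\end{gather}
{\it where}
\begin{equation}
\theta=-\int_{-\infty}^{\infty}\frac{dk}{2\pi}\ln[1-S(k)],\qquad
S(k)=\frac{\eta\,\Gamma(\eta/2)}{\sqrt\pi\,\Gamma(s/2)}
\left|\frac{\Gamma\!\left(\frac{3+s}4+\frac{ik}2\right)}{\Gamma\!\left(\frac{7-s}4+\frac{ik}2\right)}\right|^2 .
\label{theta}
\end{equation}
{\it The exponent $\theta$ is finite throughout this range. The ansatz corresponds to replacing $\theta$ by $s$, and}
\begin{equation}
\theta=s+\left(\tfrac43-\ln2\right)s^2+O(s^3).
\label{expand}
\end{equation}

{\it (B) For $\eta=2$, at the transition and on both sides of it,}
\begin{equation}
\exp[-C\ln^2(1/\varepsilon)]\le N(\varepsilon)\le C\varepsilon^{1/2}\ln^{9/2}(1/\varepsilon).
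\label{B}
\end{equation}

{\it (C) For $1<\eta<2$,}
\begin{gather}
\exp\!\left[-C\varepsilon^{-(2-\eta)/\eta}\right]\le N(\varepsilon)\le
C\exp\!\left[-c\,\varepsilon^{-(2-\eta)/(\eta+1)}\right]\quad(\xi=\infty),
\label{C1}\\
\exp(-C\xi^{2-\eta})\le N(0)\le C\exp(-c\,\xi^{2-\eta}).
\label{C2}
\end{gather}

\section{Stability Criteria and a Determinant Inequality}

Let $\phi=U(n-Q)$ be the vector of site potentials. Changing the occupations by an integer vector $x$ costs
\begin{equation}
E_\phi(x)=x\cdot\phi+\tfrac12\,x\cdot Ux .
\end{equation}
A configuration is a ground state exactly when $\phi$ belongs to
\begin{equation}
V(U)=\{\phi:\ E_\phi(x)\ge0\ \text{for all integer }x\}.
\end{equation}
For any positive definite $U$ this is a Voronoi cell: a convex, centrally symmetric polytope whose translates by the vectors $Ux$ tile space. Its volume is therefore $\det U$. Since $Q$ is uniform modulo integers, the ground-state $\phi$ is uniform in $V(U)$. The ES argument retains only the conditions with $x=\pm e_i$ and $x=e_j-e_i$, where $e_i$ is the unit vector at site $i$.

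We use the Brunn-Minkowski inequality,~\cite{Gardner} which states that for convex sets and $0<t<1$
\begin{equation}
{\rm vol}[(1-t)A+tA']\ge({\rm vol}\,A)^{1-t}({\rm vol}\,A')^{t}.
\label{BM}
\end{equation}
The density $N_i$ of $E_\phi(e_i)$ is proportional to the area of a section of $V(U)$. It is thus log-concave and symmetric about $U_0/2$, and so it is nondecreasing below $U_0/2$. With $F_i(\varepsilon)={\rm Prob}\{E_\phi(e_i)\le\varepsilon\}$ this gives
\begin{equation}
F_i(\varepsilon)/\varepsilon\le N_i(\varepsilon)\le F_i(2\varepsilon)/\varepsilon .
\label{mono}
\end{equation}

The idea of the lower bound is to fit a smaller Voronoi cell, whose volume is known, into the part of $V(U)$ where a chosen excitation is soft. Take a family of {\em integer} vectors $\psi$, called layers, with nonnegative weights $dw$. Define
\begin{equation}
W=\int\psi\psi^{T}dw,\qquad U'=U-W,\qquad \phi=\phi'-\tfrac12\int\psi\,dw .
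\end{equation}
If $E'$ is the excitation energy for $U'$, then
\begin{equation}
E_\phi(x)=E'_{\phi'}(x)+\tfrac12\int(\psi\cdot x)(\psi\cdot x-1)\,dw .
\label{key}
\end{equation}
The integrand is a product of consecutive integers and is never negative. Hence, when $U'$ is positive definite, $\phi'\in V(U')$ implies $\phi\in V(U)$. All the stability criteria are satisfied at once. This inclusion is related to work on the sum of a Voronoi cell and a segment,~\cite{EG} where the question is when the sum is itself a Voronoi cell.

Now let $b$ be an excitation with $\psi\cdot b=0$ or $1$ for every layer. Then $E_\phi(b)=E'_{\phi'}(b)$. This is at most $b\cdot U'b$, because $E'(b)+E'(-b)=b\cdot U'b$ and both terms are nonnegative. Comparing volumes, we obtain
\begin{equation}
{\rm Prob}\{E_\phi(b)\le b\cdot U'b\}\ \ge\ \frac{\det U'}{\det U}.
\label{det}
\end{equation}

\section{Lower Bounds on the DOS}

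Place the origin at the site considered and take $b=e_0$. Let $\psi_r$ be the indicator of the sites with $|j|\le r$. For a radius $R\ge1$ to be fixed below, we use three kinds of layers:
\begin{enumerate}
\item $\psi_r$, with weight $|u'(r)|\,dr$ for $1\le r\le R$;
\item $e_0+{\rm sgn}\,h(j)\,e_j$, with weight $|h(j)|$ for each $j\ne0$;
\item $e_0$, with the weight that makes $U'_{00}=\varepsilon$, which is positive for large $U_0$.
\end{enumerate}
The rest of row $0$ of $U'$ is then $v_j=u(\max(|j|,R))$. A tilde will denote a matrix with site $0$ deleted. For $x_0=0$,
\begin{equation}
x\cdot\tilde Wx=\int_1^R|u'|\,(\psi_r\cdot x)^2dr+\sum_j|h(j)|\,x_j^2 .
\label{Wt}
\end{equation}
We must show that $U'$ is positive and estimate its determinant. In the insulator we require $R\le\xi$. Otherwise $R$ is unrestricted.

{\it Electrostatic energy.} Consider first a bounded continuum charge density $\rho$ of compact support that vanishes near the origin. Let ${\cal U}=\iint\rho\,u\,\rho$, and let $Z(r)$ be the charge inside radius $r$. We claim that
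\begin{equation}
{\cal U}\ge\int_0^\infty|u'|Z^2dr+K^{-1}\!\int_0^R|u'|Z^2dr .
\label{hardy}
\end{equation}
Spherical averaging of $\rho$ leaves $Z$ unchanged and can only lower ${\cal U}$. Two concentric shells of radii $r_<\le r_>$ have Yukawa interaction $(\sinh\mu r_</\mu r_<)\,e^{-\mu r_>}/r_>$. By Eq.~(\ref{u}), their interaction through $u$ is
\[
\sum_{l\ge0}\frac{r_<^{2l}\,g_l(r_>)}{(2l+1)!},\qquad g_l=\nabla^{2l}u ,
\]
and each $g_l$ is positive and decreasing. The term $l=0$ gives the first integral in Eq.~(\ref{hardy}). Each later term contributes
\[
\frac1{(2l+1)!}\int_0^\infty\left(\frac{r^{2l}}{g_l}\right)'\left(\int_r^\infty g_l\,dZ\right)^2dr\ \ge0 .
\]

Put $g=g_1$, $p=|g'|/g$ and $X(r)=g(r)^{-1}\int_r^\infty g\,dZ$. The term $l=1$ is at least $\frac16\int r^2|g'|X^2dr$. Also $X'=pX-Z'$ and $X(0)=0$, so $Z=Y-X$ with $Y=\int_0^rpX\,dr$. Integration by parts gives $\int_0^R|u'|Y^2\le2\int_0^RuYY'$, and the Cauchy-Schwarz inequality then gives $\int_0^R|u'|Y^2\le4\int_0^Ru^2Y'^2/|u'|$. Hence
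\[
\int_0^R|u'|Z^2dr\le\int_0^R\left(2|u'|+\frac{8u^2p^2}{|u'|}\right)X^2dr .
\]
The ratio of the bracket to $r^2|g'|$ is a continuous function of $r/\xi$ alone. It has a finite limit at $r/\xi\to0$, where $u$ is a pure power. In the metal it is $O(\xi^2/r^2)$ at large $r$, where $u$ is a Yukawa potential. It is therefore bounded for $r\le R$, which proves Eq.~(\ref{hardy}).

{\it Passage to the lattice.} Spread each charge $x_j$ uniformly over a ball of radius $1/2$ to form $\rho$. By the mean-value property and $\nabla^2u\le Kr^{-\eta-2}$, this changes the pair interactions by $O(|i-j|^{-\eta-2})$, which is summable. Thus, for large $U_0$,
\begin{equation}
x\cdot Ux\ge{\cal U}+\tfrac12U_0|x|^2 .
\label{smear}
\end{equation}
Next, $\psi_r\cdot x=Z(r)+d_r\cdot x$, where $d_r$ has entries of size at most one, supported on the $O(r^2)$ sites with $\big||j|-r\big|\le1/2$. Since $r^2|u'|\le K$ for $r\ge1$, we have $\int_1^\infty|u'|(d_r\cdot x)^2dr\le K|x|^2$. Equations (\ref{Wt})--(\ref{smear}) now give, for large $U_0$,
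\begin{equation}
\tilde W\le(1-\gamma)\tilde U ,
\label{gap}
\end{equation}
with $\gamma>0$ depending only on $\eta$. They also give
\[
(v\cdot x)^2=\Big(\int_R^\infty|u'|\,\psi_r\cdot x\,dr\Big)^2
\le u(R)\int_R^\infty|u'|(\psi_r\cdot x)^2dr\le2u(R)\,x\cdot\tilde Ux .
\]

Choose $R$ by $\varepsilon=8u(R)/\gamma$. In the energy range of Sec.~II this makes $R\sim\varepsilon^{-1/\eta}$ and $1\le R\le\xi$. The Schur complement of site $0$ in $U'$ is $\varepsilon-v\cdot(\tilde U-\tilde W)^{-1}v\ge\varepsilon/2$, so $U'$ is positive definite. Using $\det U\le U_0\det\tilde U$ in Eqs.~(\ref{det}) and (\ref{mono}), we find
\begin{equation}
N_0(\varepsilon)\ge\frac{D}{2U_0},\qquad D=\det(1-\tilde U^{-1}\tilde W).
\label{D}
\end{equation}
In the metal we may let $R\to\infty$, which bounds $N_0(0)$.

{\it Size of the determinant.} The Fourier transform of Eq.~(\ref{u}) satisfies $\hat u(q)\ge K^{-1}(q+1/\xi)^{-s}$. Keep only the first Brillouin zone in the Fourier integral for ${\cal U}$. The form factor of the balls does not vanish there. Equation (\ref{smear}) then implies, for any sample and any lattice function $f$ restricted to it,
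\begin{equation}
f\cdot U^{-1}f\le\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\frac{|\hat f|^2}{\omega(q)},\qquad
\omega=K^{-1}(q+1/\xi)^{-s}+\tfrac12U_0 .
\label{symbol}
\end{equation}
For $0<s<2$ one has $q^s\le K\sum_{z\ne0}|z|^{-3-s}(1-\cos q\cdot z)$ in the zone. Therefore
\begin{equation}
f\cdot U^{-1}f\le K\sum_{z\neq0}\frac{\|f(\cdot+z)-f\|_2^2}{|z|^{3+s}}+K\xi^{-s}\|f\|_2^2 .
\label{perim}
\end{equation}
A ball differs from its translate by $z$ in at most $Kr^2\min(|z|,r)$ sites. It follows that $\psi_r\cdot\tilde U^{-1}\psi_r\le P(r)$, where
\begin{equation}
P(r)=Kr^3\xi^{-s}+K\times
\begin{cases}
r^\eta,&\eta>2,\\
r^2\ln2r,&\eta=2,\\
r^2,&\eta<2 .
\end{cases}
\label{P}
\end{equation}
This is where $\eta=2$ enters. The left side is the capacitance of the ball relative to the rest of the sample. It is controlled by the scale $r$ when $\eta>2$, and by short dipoles across the surface when $\eta<2$.

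By Eq.~(\ref{gap}),
\[
-\gamma\ln D\le{\rm Tr}\,\tilde U^{-1}\tilde W\le K+\int_1^R|u'|P\,dr .
\]
For $R\le\xi$ the integral is of order $\ln R$, $\ln^2R$ or $R^{2-\eta}$ in the three cases. In the metal the region $r>\xi$ adds at most $K\xi^{-\eta}P(\xi)$. This proves the lower bounds in (B) and (C).

{\it The exponent for $\eta>2$.} The function $\Phi(A)=-\ln\det(1-A)$ is convex. Suppose that $A$, $A_0$ and $A_1$ are positive and of finite trace, with $\|A\|\le1-\gamma$, $\|A_0\|<1$ and $A\le A_0+A_1$. Then
\begin{equation}
\Phi(A)\le\Phi(A_0)+{\rm Tr}\,[(1-A)^{-1}(A-A_0)]\le\Phi(A_0)+\gamma^{-1}{\rm Tr}A_1 .
\label{convex}
\end{equation}
Terms of bounded trace thus change $D$ only by a constant factor. We use this to drop the layers of the second kind and those with $r>\xi$. We also use it to replace $|u'|$ by $w(r)=\min(|u'|,\eta r^{-\eta-1})$. The difference is zero in the metal, and in the insulator it is at most $K\xi^{1-\eta}r^{-2}$.

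What remains is $\det(1-G)$, where $G$ is the operator on $L^2[1,R]$, $R\le\xi$, with kernel $\sqrt{w(r)w(r')}\;\psi_r\cdot\tilde U^{-1}\psi_{r'}$. Let $\psi=\int\alpha(r)\psi_r\,dr$, and let $d$ and $f$ be the same superpositions of the $d_r$ and of the indicators of continuum balls. Then $\psi\cdot x=\int f\rho+d\cdot x$, and Eq.~(\ref{smear}) gives
\begin{equation}
\psi\cdot\tilde U^{-1}\psi\le\int\frac{d^3q}{(2\pi)^3}\frac{|\hat f|^2}{\hat u}+\frac{2|d|^2}{U_0}.
\label{gram}
\end{equation}

At the transition $\hat u=c_\eta q^{-s}$, with $c_\eta=2^s\pi^{3/2}\Gamma(s/2)/\Gamma(\eta/2)$. In the insulator $\hat u$ is larger. In the metal it is smaller by at most $K\xi^{s-2}q^{-2}$. Since $s<1$, in all cases $1/\hat u\le q^s/c_\eta+K\xi^{-s}$. Therefore $G\le MG_cM+G_1$. Here $G_c$ is the continuum operator for $u=r^{-\eta}$ on the whole half-line, $M$ multiplies by $(w/\eta r^{-\eta-1})^{1/2}\le1$ on $[1,R]$, and
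\[
{\rm Tr}\,G_1\le K\int_1^Rr^{-\eta-1}(r^3\xi^{-s}+r^2)\,dr\le K .
\]

The Fourier transform of a ball is $(2\pi r/q)^{3/2}J_{3/2}(qr)$. With respect to the measure $d\ln r$, the kernel of $G_c$ is consequently
\[
\frac{4\pi\eta}{c_\eta}\int_0^\infty(qr)^{s/2}J_{3/2}(qr)\,(qr')^{s/2}J_{3/2}(qr')\,\frac{dq}q .
\]
This is a convolution in $\ln r$. The Mellin transform
\[
\int_0^\infty y^{z-1}J_\nu(y)\,dy=2^{z-1}\,\Gamma\!\left(\tfrac{\nu+z}2\right)\Big/\Gamma\!\left(\tfrac{\nu-z}2+1\right)
\]
shows that its eigenvalue on $r^{ik}$ is the function $S(k)$ of Eq.~(\ref{theta}). The norm of $G_c$ is the supremum of $\int|u'|Z^2dr/{\cal U}$, so $\sup S<1$ by Eq.~(\ref{hardy}). Jensen's inequality, applied to each eigenvector of $MG_cM$ in the manner of Berezin,~\cite{Berezin} gives
\[
\Phi(MG_cM)\le-{\rm Tr}\,[M\ln(1-G_c)M]\le\theta\ln R .
\]
Thus $D\ge cR^{-\theta}$, which proves the lower bounds in (A). The exponent is finite because $S\sim|k|^{1-\eta}$ at large $k$.

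To expand $\theta$, write the ratio of gamma functions in $S$ as a beta integral and apply Parseval's formula:
\begin{equation}
\theta_1\equiv\int\frac{dk}{2\pi}S
=\frac{s\,\Gamma\!\left(\frac{3+s}2\right)\Gamma(1-s)}
{\Gamma\!\left(\frac32\right)\Gamma\!\left(1+\frac s2\right)\Gamma\!\left(1-\frac s2\right)^2}
=s+(1-\ln2)s^2+O(s^3).
\label{theta1}
\end{equation}
To leading order $S=3s/(k^2+9/4)$, so $\int S^2dk/4\pi=s^2/3+O(s^3)$. The sum of these two terms is Eq.~(\ref{expand}).

\section{Upper Bounds on the DOS}

{\it The Fermi level of the metal.} Let $\nu_x$ be the probability density of $E_\phi(x)$ at zero. It equals the area of the facet $E_\phi(x)=0$ divided by $|x|\det U$. The map $\phi\to-\phi-Ux$ turns $E_\phi(y)$ into $E_\phi(x-y)-E_\phi(x)$, so this facet is symmetric about $-Ux/2$. The divergence theorem for linear vector fields on $V(U)$ then yields the sum rule
\begin{equation}
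\tfrac12\sum_x\nu_x\,xx^{T}=U^{-1}.
\end{equation}
Contract both sides with the vector ${\bf1}$ of all ones and keep only $x=\pm e_i$. This gives $\sum_iN_i(0)\le{\bf1}\cdot U^{-1}{\bf1}$. By Eq.~(\ref{perim}), the right side is at most $K\xi^{-s}|\Lambda|+o(|\Lambda|)$ for large cubes. This completes Eq.~(\ref{A2}).

{\it Finite energy, $\eta\ge2$.} The ES criterion keeps soft electrons away from soft holes, but it does not prevent soft sites of one sign from clustering. The construction of Sec.~IV lets us exclude this.

Add the layer $e_0-\psi_L$ with weight $w_*=\gamma/[2P(L)]$, for some $L\ge1$. It does not change row $0$ of $U'$. It replaces $\gamma$ by $\gamma/2$ in Eq.~(\ref{gap}), lowers $D$ by at most a factor of two, and leaves the Schur complement at least $\varepsilon/2$. By Eq.~(\ref{key}) it forces $E_\phi(e_j)\ge w_*$ for $0<|j|\le L$.

The shifted cell $A'$ is thus a subset of the convex set $A=\{\phi\in V(U):E_\phi(e_0)\le\varepsilon\}$ on which all the other sites within distance $L$ are stiff. Its probability is at least $\varepsilon D/4U_0\ge e^{-\ell}$, where $\ell=C\ln(1/\varepsilon)$ for $\eta>2$ and $\ell=C\ln^2(1/\varepsilon)$ for $\eta=2$.

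By Eq.~(\ref{BM}), the set $(1-1/\ell)A+A'/\ell\subset A$ has probability at least $F_0(\varepsilon)/e$. On this set $E_\phi(e_j)\ge w_*/\ell$ for $0<|j|\le L$. Take $L$ so that
\[
L^\eta=c/(\varepsilon\ell)\quad(\eta>2),\qquad L^2\ln2L=c/(\varepsilon\ell)\quad(\eta=2),
\]
with $c$ small. Then $L\le\xi$ and $w_*/\ell>\varepsilon$. Hence a site softer than $\varepsilon$ is, with conditional probability at least $1/e$, the only such site within distance $L$. Sites isolated in this way have density at most $K/L^3$ in a large cube. The site average of $F_i$ is therefore at most $K/L^3$, and Eq.~(\ref{mono}) gives the upper bounds in Eqs.~(\ref{A1}) and (\ref{B}).

{\it Soft dipoles, $\eta<2$.} We now work at the transition or in the metal. The polaron argument~\cite{Efros76,BSE} needs a finite density of soft compact pairs in the true ground state. Equation (\ref{det}) supplies it. We show that for any nearest neighbors $\alpha,\beta$ in any sample,
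\begin{equation}
\nu_b\ge\frac{U_{\alpha\beta}}{4U_0^2},\qquad b=e_\alpha-e_\beta .
\label{dipole}
\end{equation}
Let $f_j=U_{j\alpha}-U_{j\beta}$ away from the pair, and put $f_\alpha=f_\beta=0$. Use the layers
\[
e_\alpha+{\bf1}[f>t],\qquad -e_\beta-{\bf1}[f<-t],
\]
with weight $dt$ for $0<t<U_0-U_{\alpha\beta}$. The upper limit exceeds $\max|f|$ when $U_0$ is large. Every layer has $\psi\cdot b=1$, and $Wb=Ub$, so that $U'b=0$.

Let a circle denote deletion of $\alpha$ and $\beta$. Since now $s>1$, Eq.~(\ref{symbol}) gives $1/\omega\le K\zeta\,(q+1/\xi)$ with $\zeta=U_0^{1/s-1}$. Repeat the derivation of Eq.~(\ref{perim}) with this bound and integrate over $t$. The result is
\[
\tau\equiv{\rm Tr}\,(U^\circ)^{-1}W^\circ\le K\zeta\Big[\sum_{z\ne0}|z|^{-4}\|f(\cdot+z)-f\|_1+\xi^{-1}\|f\|_1\Big],
\]
where the last term is absent at $\xi=\infty$. Up to a summable correction, $f$ is $O(r^{-\eta-1})$ and its gradient is $O(r^{-\eta-2})$. Hence $\|f(\cdot+z)-f\|_1\le K|z|^{2-\eta}$, and in the metal $\|f\|_1\le K\xi^{2-\eta}$. As $\eta>1$, we obtain $\tau\le K\zeta$.

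Row $\beta$ of $U'$ has diagonal element $U_{\alpha\beta}$, and its elements away from the pair are $U_{\beta j}-\max(-f_j,0)$. Measure these two vectors with the form $(U^\circ)^{-1}$. The second has square at most $\tau\max|f|$, by the Cauchy-Schwarz inequality. The off-diagonal part of $U$ has Fourier transform bounded by $K(q+1/\xi)^{-s}$, as is seen by smearing the charges as before. The first vector therefore has square at most $K\zeta\int_{\rm BZ}(q+1/\xi)^{1-2s}d^3q\le K\zeta$.

For large $U_0$, it follows that $U'$ with site $\alpha$ deleted is positive definite, with determinant at least $(1-\tau)(U_{\alpha\beta}/2)\det U^\circ$ and $\tau\le1/2$. Now reduce the weight of the layer $e_\alpha$ by a small amount $\epsilon$. Then $b\cdot U'b=\epsilon$, and $\det U'$ is $\epsilon$ times the determinant just bounded. Since $\det U\le U_0^2\det U^\circ$, letting $\epsilon\to0$ in Eq.~(\ref{det}) proves Eq.~(\ref{dipole}).

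{\it Depletion by the dipoles.} Suppose that $E_\phi(e_0)=\varepsilon$. The other components of $\phi$ lie in $V(\tilde U)$. For each nearest-neighbor dipole $b$ away from the origin, stability against $e_0+b$ requires in addition
\[
E_\phi(b)\ge\Delta_b\equiv\max(-b\cdot Ue_0-\varepsilon,\,0).
\]
Let $y(t)$ be the fraction of $V(\tilde U)$ on which $E_\phi(b)\ge t\Delta_b$ for all these $b$. It is log-concave by Eq.~(\ref{BM}), and $y(0)=1$. The slabs removed along different facets overlap in volume $O(t^2)$, so $y'(0)=-\sum_b\nu_b\Delta_b$, where $\nu_b$ refers to the sample without the origin. A concave function lies below its tangent, and therefore
\begin{equation}
N_0(\varepsilon)\le\frac{\det\tilde U}{\det U}\,y(1)\le\frac2{U_0}\exp\Big(-\sum_b\nu_b\Delta_b\Big).
\label{polaron}
\end{equation}
This is the survival probability of Ref.~\onlinecite{Efros76}, obtained as an inequality without assuming that the dipoles are independent.

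For a fixed fraction of the dipoles at distance $r$, with $K\le r\le\xi$, one has $-b\cdot Ue_0\ge K^{-1}r^{-\eta-1}$. Put $r_*=\min(\xi,c\,\varepsilon^{-1/(\eta+1)})$. At sites farther than $r_*$ from the boundary, Eq.~(\ref{dipole}) shows that the sum in Eq.~(\ref{polaron}) is at least $c\,r_*^{2-\eta}-C$. This proves the upper bounds in (C).

\section{Consequences for the Tunneling Data}

Lee {\it et al.}~\cite{Lee} measured a conductance proportional to $V^m$, with $m$ between $0.43$ and $0.47$, and converted it to $\eta=3/(1+m)\approx2.1$. Suppose that the DOS of the present model has an asymptotic exponent $m$. Then $\eta\ge2$ by (C), and for $\eta>2$
\begin{equation}
\frac{3-\eta}\eta\le m\le\frac{\theta}\eta .
\label{window}
\end{equation}
The width of this interval is $O((3-\eta)^2)$ near $\eta=3$, where the conversion is thus justified. In general $3/(1+m)$ is a lower bound for $\eta$, and the second inequality limits $\eta$ from the other side.

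For example, $S(k)\le S(0)$ implies $\theta\le-\theta_1\ln[1-S(0)]/S(0)$. At $\eta=5/2$ one has $\theta_1\approx0.675$ and $S(0)\approx0.521$, so $0.20\le m<0.39$. This value of $\eta$ is incompatible with the measured exponent.

The experimental estimate of $\eta$ lies just inside the power-law range, while the Hartree-Fock estimate~\cite{Amini} $\eta=1.9\pm0.2$ straddles its boundary. If $\eta<2$, both laws in Eq.~(\ref{ansatz}) can hold in the classical model only over an intermediate range. The crossover may occur at very low energy, as was argued for the $1/r$ interaction.~\cite{ESS}

One may ask whether the unrestricted integers in Eq.~(\ref{H}) matter, since a donor holds zero or one electron. At the transition or in the metal, replace each Yukawa term in Eq.~(\ref{u}) by the lattice Green function $4\pi(\bar\mu^2-\nabla^2_{\rm lat})^{-1}$. Near $q=0$ this changes $\hat u$ by a function whose $l$th derivatives are $O(q^{\eta-1-l})$, so the correction $h$ is of the allowed size. For large $U_0$ the matrix $U$ is then the Green function of a subordinated random walk. It follows~\cite{Bernstein} that $U^{-1}$ has nonpositive off-diagonal elements and nonnegative row sums. Apply row $i$ of $U^{-1}$ to the ES inequalities $\phi_j\ge\phi_i-U_0+U_{ij}$:
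\[
n_i-Q_i\le1+(\phi_i-U_0)\sum_j(U^{-1})_{ij}\le1 .
\]
By symmetry $n_i-Q_i\ge-1$. For this interaction the ground state automatically has $n_i=0$ or $1$, so the bounds also describe an ordinary lattice Coulomb glass with random background charges.

Several questions remain open. We have assumed the interaction of Ref.~\onlinecite{Lee} and have not derived it from a quantum theory. Exchange is absent, and so is the Altshuler-Aronov cusp. The proofs use the uniform distribution of the offsets, and they do not cover independent site energies with a constant background. We have not treated the insulator at $\varepsilon\ll\xi^{-\eta}$. Finally, Eq.~(\ref{window}) does not decide whether $m=3/\eta-1$ beyond first order in $3-\eta$, and Eq.~(\ref{B}) does not decide whether the gap is a power law at $\eta=2$ itself.

\section{Summary}

The ground-state DOS of a classical model of the critical Coulomb gap has been bounded from both sides, with all many-electron rearrangements included. The lower bounds come from a single determinant inequality, which rests on the integrality of charge. For $2<\eta<3$ the gap is soft, its exponent lies between $3/\eta-1$ and $\theta/\eta$, and the scaling ansatz is exact to first order in $3-\eta$. For $1<\eta<2$ compact dipoles destroy the power law, and the Fermi-level DOS of the metal falls exponentially in $\xi^{2-\eta}$.

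\end{document}
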